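# A Short Proof of the Gilbert-Pollak Bound via Local Power Diagrams

Claude

*Autonomous unpublished manuscript*

## Abstract

The Gilbert-Pollak Conjecture says that a shortest network on finitely many points in the plane is at least $\sqrt3/2$ times as long as their minimum spanning tree. Ke et al. (2026) obtained the constant $0.8559$ by a large certified computation, and recent preprints reach $\sqrt3/2$. In this work, we give a shorter proof of the sharp bound, and hence of the bound $0.8559$. We attach a unit equilateral triangle to each Steiner point and divide it among the terminals by an explicit rule. The dividing segments, suitably weighted, add up to the length of the network, and a parity argument compares them with a minimum spanning tree. The proof uses no computer and assumes only the classical $120^\circ$ structure of shortest networks.

## 1. Introduction

How much length can be saved by allowing extra junctions in a planar network? Gilbert and Pollak (1968) conjectured that the ratio of the shortest network to the minimum spanning tree never falls below $\sqrt3/2$. For decades the best accepted bound was $0.824$ (Chung and Graham, 1985). The main theorem of Ke et al. (2026) raises it to $0.8559$, using machine-generated lemmas and a branch-and-bound certificate.

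Recently, Bardamov (2026) and Zeng (2026), among others, gave proofs of the full conjecture. Zeng's proof is our starting point. It lifts the Steiner tree to a locally convex surface whose gradients lie in a triangular lattice, and uses the lift to distribute the tree's length among pairs of terminals. To do so, it builds a disc around the tree and selects an extremal triangulation of that disc. It then rounds the gradients at random and proves, by a delicate topological argument, that the resulting graph is connected.

We keep the lift and the lattice, but work on the side of the gradients, one Steiner point at a time. At each Steiner point we take the minimum of finitely many affine functions. The new step is a short empty-triangle argument showing that these minima agree at neighboring Steiner points (Lemma 8). With it, the surrounding disc, the extremal triangulation and the random rounding are no longer needed, and connectivity follows from a parity count.

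The outcome is $\rho_{\mathrm{Steiner}}=\sqrt3/2>0.8559$ (Theorem 11). *Sections 2 and 3 give the construction and the statements, and Appendix B gives their complete proofs. Appendix A records the sources of the ideas.*

## 2. Preliminary

### 2.1 Steiner Trees and the Steiner Ratio

> **Definition 1 (Tree Lengths).** Let $V\subset\mathbb R^2$ be a finite set of at least two points, called *terminals*. We write $L_m(V)$ for the least length of a straight-edge tree with vertex set $V$, and $L_S(V)$ for the least length when further vertices, called *Steiner points*, are allowed. The length of a tree $T$ is $L_T$.
>
> **Definition 2 (Steiner Ratio).** $\rho_{\mathrm{Steiner}}=\inf_V L_S(V)/L_m(V)$.

Throughout, $\sigma=\sqrt3/2$. This is the altitude of a unit equilateral triangle.

**Progress on the Lower Bound.** Du and Hwang (1992) published an argument for $\rho_{\mathrm{Steiner}}=\sigma$, but it has a gap (Ivanov and Tuzhilin, 2012). The bound $0.824$ was followed in 2026 by $0.8559$ (Ke et al.), by $0.8564$ (Tomar), and by the proofs of the sharp bound discussed in Appendix A.

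### 2.2 Framework for the Lower Bound

We quote one classical fact about shortest networks.

> **Lemma 3 (Gilbert and Pollak, 1968).** The length $L_S(V)$ is attained by a tree whose edges meet only at common endpoints, and in which every Steiner point has exactly three edges, at angles of $120^\circ$.

Call a tree *full* if it has these two geometric properties and its terminals are exactly its leaves. By counting degrees, a full tree with $n$ terminals has $n-2$ Steiner points.

Informally, we want to write the length of a full tree as a weighted sum of distances between terminals, with enough weight crossing every partition of the terminals. The precise requirement is as follows.

> **Theorem 4 (Sufficient Condition).** Suppose that every full tree $T$ with at least three terminals admits a finite list of terminal pairs $(p_\gamma,p'_\gamma)$, with weights $w_\gamma\ge0$, such that:
>
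> 1. $\sum_\gamma w_\gamma|p_\gamma-p'_\gamma|=L_T$;
> 2. whenever the terminals are colored with exactly $k$ colors, the pairs whose two terminals differ in color have total weight at least $\sigma(k-1)$.
>
> Then $\rho_{\mathrm{Steiner}}\ge\sigma$.

## 3. A Tiling Argument for the Conjecture

Fix a full tree $T$ with terminal set $V$, where $n=|V|\ge3$. There are three tasks: **(1)** build a polygon with one side for each terminal; **(2)** divide it among the terminals; **(3)** read off the weights of Theorem 4.

> **Roadmap.** Section 3.1 glues the polygon from unit triangles. Section 3.2 labels the points of each triangle and states that the labels match across glued sides. Section 3.3 uses the lengths of the dividing segments as weights.

### 3.1 Dual Polygon

For each Steiner point $s$, let $\Delta_s$ be a unit equilateral triangle whose outward normals are the directions of the three edges leaving $s$. Each side of $\Delta_s$ is *dual* to the corresponding edge.

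If $s,s'$ are adjacent Steiner points, the two sides dual to $ss'$ have opposite outward normals. Since $T$ is a tree, we can translate the triangles so that each such pair of sides coincides. Glue the triangles along these sides, ignoring any other overlaps in the plane, and call the result $\Delta$.

When the triangles are attached one at a time, each new triangle adds one corner and replaces one boundary side by two. Hence $\Delta$ is an abstract triangulated polygon, whose boundary is a cycle of $n$ unit sides through all $n$ corners. Each terminal $p$ has its own boundary side $b_p$, dual to the edge ending at $p$.

### 3.2 Labeling Rule

For $y\in\Delta_s$, define a convex function on the plane by
$$
g_{s,y}(x)=\max_{z\in\Delta_s}\langle z-y,\;x-s\rangle\;\ge0 .
$$
It is affine on each of the three sectors formed by the edges at $s$. Between two sectors its gradient jumps by a side vector of $\Delta_s$, which is a unit normal to the edge crossed. We continue this function away from $s$ by bending it in the same way at every edge of $T$.

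> **Definition 5 (Potential).** A continuous function on an open subset of $\mathbb R^2\setminus V$ is a *potential* if it is locally affine off $T$, and its gradient increases by $\nu$ whenever an edge of $T$ is crossed in the direction of a unit normal $\nu$.

Thus $g_{s,y}$ is a potential near $s$, and also near each interior point of an edge at $s$.

> **Lemma 6 (Continuation).** Let $C$ be a convex set containing no terminal. A potential given near a point of $C$ continues uniquely along paths in $C$ and defines a single-valued function on $C$. This function extends to a continuous convex function on the closure of $C$.

> **Definition 7 (Costs and Labels).** A terminal $p$ is *visible* from a Steiner point $s$ if the half-open segment $[s,p)$ contains no terminal. The segment may cross $T$. For such $p$ and for $y\in\Delta_s$, continue $g_{s,y}$ from $s$ along $[s,p)$, and let the *cost* $D_s(y,p)$ be its limit at $p$. The *label set* $A_s(y)$ consists of the visible terminals of least cost.

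A terminal nearest to $s$ is visible, so $A_s(y)\neq\emptyset$. Along $[s,p]$, the continuation is convex and initially agrees with $g_{s,y}$, which is affine there. Therefore
$$
D_s(y,p)\ge g_{s,y}(p). \tag{1}
$$
Replacing $y$ by $y'$ adds the affine function $\langle y-y',x-s\rangle$ to $g_{s,y}$, and hence to its continuation. Therefore
$$
y\mapsto D_s(y,p)\quad\text{is affine, with gradient } s-p. \tag{2}
$$

The next lemma is the key step.

> **Lemma 8 (Matching Labels).** Let $y$ lie in the relative interior of the side of $\Delta_s$ dual to an edge $ss'$.
>
> (a) If $s'$ is a terminal, then $A_s(y)=\{s'\}$.
>
> (b) If $s'$ is a Steiner point, then $A_s(y)=A_{s'}(y)$.

### 3.3 Cells and Walls

By (2), each set $\{y\in\Delta_s:p\in A_s(y)\}$ is cut out of $\Delta_s$ by linear inequalities. If it has nonempty interior, call this convex polygon a *cell* with label $p$. Different terminals give different gradients in (2), so the cells tile $\Delta_s$. Such a tiling is known as a power diagram.

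Together the cells tile $\Delta$. Subdividing their sides at all cell vertices gives a finite graph in $\Delta$. By Lemma 8(a), each boundary side $b_p$ is a single edge of this graph and belongs to a cell labeled $p$. We call the other edges *walls*. A wall $\gamma$ has length $|\gamma|$ and lies between two cells. Denote their labels, which may be equal, by $p_\gamma$ and $p'_\gamma$.

> **Lemma 9 (Length Identity).** $\displaystyle\sum_{\gamma}|\gamma|\,|p_\gamma-p'_\gamma|=L_T$, where the sum runs over all walls.

> **Lemma 10 (Separation Bound).** If $V$ is colored with exactly $k$ colors, the walls whose two labels differ in color have total length at least $\sigma(k-1)$.

## 4. Results

> **Theorem 11 (Main Theorem).** Every finite $V\subset\mathbb R^2$ with $|V|\ge2$ satisfies $L_S(V)\ge\frac{\sqrt3}{2}L_m(V)$. Moreover, $\rho_{\mathrm{Steiner}}=\sqrt3/2$, and in particular $\rho_{\mathrm{Steiner}}>0.8559$.

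*Proof.* With $w_\gamma=|\gamma|$, Lemmas 9 and 10 are the two hypotheses of Theorem 4, so $\rho_{\mathrm{Steiner}}\ge\sigma$. The vertices of a unit equilateral triangle have $L_m=2$ and $L_S\le\sqrt3$, which gives equality. ∎

**A Worked Example.** For the vertices of a unit square, the shortest tree has two Steiner points, so $\Delta$ is a rhombus. The walls make up its two diagonals, of lengths $1$ and $\sqrt3$, and the two labels of each wall are at distance $1$. Lemma 9 gives $L_T=1+\sqrt3$. Lemma 10 with four colors gives $1+\sqrt3\ge3\sigma$, which is the required inequality for this set.

## 5. Conclusion

The Steiner ratio bound follows from measuring one family of segments in two ways. Weighted by the distances between their labels, the walls give the length of the Steiner tree. Counted at each distance threshold, they dominate $\sqrt3/2$ times the minimum spanning tree.

## 6. Limitations and Future Work

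**The argument is planar.** Potentials exist because an edge locally separates the plane. The proof gives no bound in higher dimensions.

**The proof is not formalized.** Bardamov's proof comes with a Lean development. Formalizing the present argument would be a natural next step.

# Appendix

## A. Related Works

**The Closest Proof.** Zeng (2026) reports a proof discovered by ChatGPT. We take three ideas from it: the convex lift with unit gradient jumps, the transfer of $L_T$ to terminal pairs (his Lemma 3.4, which corresponds to our Lemma 9), and the barycentric estimate that produces $2/\sqrt3$. Our tiling can be viewed as a Legendre dual of his locally convex hull. What we add is its direct local definition, the matching argument of Lemma 8, and the parity step in Lemma 10. Our walls lie in $\Delta$ by construction, so we need no counterpart of his connectivity result (his Lemma 5.1).

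**Other Proofs.** Bardamov (2026) strengthens the inequality to points marked on minimum spanning trees. He then forces an extremal counterexample onto a triangular lattice, using a face count and a two-sided variation. He also cites proofs by He (2026) and by the Gilbert-Pollak formal proof project (2026), both of which reduce the problem to three sites. We have not examined those two proofs or Tomar's preprint, and cite them following Bardamov.

**Borrowed Tools.** Lifts and reciprocal figures go back to Maxwell (1864), and identity (3) below is known as Maxwell's formula (see Gilbert and Pollak, 1968). The cost $D_s$ is a local Bregman divergence. For the associated diagrams and their empty-region property, see Aurenhammer (1987) and Boissonnat et al. (2010). Step 1 in the proof of Lemma 10 is the barycentric argument of Bardamov's Lemma 6.1, which extends the lattice bound treated by Du and Hwang (1992) and de Wet (2008). The same count underlies the simplex embeddings of Chakrabarty et al. (2011).

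## B. Proofs of the Statements in Sections 2 and 3

### B.1 Proof of Theorem 4 (Sufficient Condition)

Cut the tree of Lemma 3 at every terminal that is not a leaf. The pieces are full trees, and the minimum spanning trees of their terminal sets together connect all terminals. It therefore suffices to prove $L_T\ge\sigma L_m(V)$ for a full tree $T$ with terminal set $V$. This is clear for a single edge, so let $|V|\ge3$.

Fix a minimum spanning tree $M$ of $V$. For $t\ge0$, let $N(t)$ be the number of its edges longer than $t$. Delete these edges and give each of the $N(t)+1$ components its own color. Terminals of different colors are more than $t$ apart, since otherwise the segment joining them could replace a longer edge of $M$. The two hypotheses now give
$$
L_T=\int_0^\infty\sum_{\gamma:\,|p_\gamma-p'_\gamma|>t}w_\gamma\;dt\;\ge\;\sigma\int_0^\infty N(t)\,dt=\sigma L_m(V).\qquad∎
$$

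### B.2 Proof of Lemma 6 (Continuation)

Every point outside $V$ is the center of a terminal-free disc that meets $T$ in nothing, in a diameter, or in three radii. Each such disc carries a convex potential: respectively $0$, half the distance to the diameter, or $g_{s,y}$. Two potentials on a connected open set differ by an affine function, because their gradient jumps cancel. So a potential given near any point of such a disc extends uniquely to the whole disc, and is convex there.

Potentials can therefore be continued uniquely along paths avoiding $V$. By the usual monodromy argument, homotopic paths give the same result. As $C$ is simply connected, we obtain a single-valued function $f$ on $C$. It is locally convex along every segment of $C$, hence convex.

The lines through the edges of $T$ cut $C$ into finitely many convex pieces, and $f$ is affine on each. Thus $f$ is Lipschitz, and it extends to a continuous convex function on the closure of $C$. ∎

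### B.3 Proof of Lemma 8 (Matching Labels)

The point $y$ is interior to the side of $\Delta_s$ whose outward normal has direction $s'-s$. Hence $g_{s,y}$ vanishes exactly on the ray from $s$ through $s'$. Its continuation along $[s,s')$ is $g_{s,y}$ itself, and so is zero on that segment.

**(a)** The terminal $s'$ is visible and has cost $0$. Every other visible terminal lies off the ray, so it has positive cost by (1).

**(b)** Let $p\in A_s(y)$ and $K=\operatorname{conv}\{s,s',p\}$. We claim that *$p$ is the only terminal in $K$*.

If $s,s',p$ are collinear, then $K=[s,s']\cup[s,p]$ and the claim is clear. Otherwise $D_s(y,p)>0$ by (1). Suppose the claim fails, and move a point $x$ from $s$ towards $s'$ until $[x,p)$ first contains a terminal
$$
p'=(1-\theta)x+\theta p,\qquad 0\le\theta<1 .
$$
Here $x\ne s$, because $p$ is visible from $s$. The convex set $C=\operatorname{conv}\{s,x,p\}\setminus[x,p]$ contains no terminal. It contains $[s,x)$, $[s,p)$ and $[s,p')$, so in particular $p'$ is visible from $s$.

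Continue $g_{s,y}$ from $s$ over $C$. By Lemma 6 this gives a convex function $f$ on the closed triangle, and $f(x)=0$. Hence
$$
D_s(y,p')=f(p')\le\theta f(p)=\theta D_s(y,p)<D_s(y,p).
$$
This contradicts $p\in A_s(y)$ and proves the claim.

By the claim, $p$ is visible from $s'$. Near each interior point of the edge $ss'$, the maxima defining $g_{s,y}$ and $g_{s',y}$ are attained on the common side of $\Delta_s$ and $\Delta_{s'}$. For $z$ on that side, $z-y$ is perpendicular to $s-s'$, so the two functions agree near such a point. They therefore have the same continuation to the terminal-free convex set $K\setminus\{p\}$. By Lemma 6 this continuation has a limit at $p$, and so
$$
D_{s'}(y,p)=D_s(y,p).
$$

Thus the least cost at $s'$ is at most the least cost at $s$. By symmetry the two are equal, and $p\in A_{s'}(y)$. This proves $A_s(y)\subseteq A_{s'}(y)$, and symmetry gives the reverse inclusion. ∎

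### B.4 Proof of Lemma 9 (Length Identity)

Let $q_p$ be the unit vector pointing to the terminal $p$ from its neighbor in $T$. It is the outward normal of $b_p$. An edge from $u$ to $v$ with unit direction $q$ has length $\langle v,q\rangle+\langle u,-q\rangle$. When we add these lengths, the terms belonging to any Steiner point vanish, since its three edge directions sum to zero. Hence
$$
L_T=\sum_{p\in V}\langle p,q_p\rangle. \tag{3}
$$

Consider a wall $\gamma$ between a cell $R\subseteq\Delta_s$ labeled $p$ and a cell labeled $p'$. Let $\nu$ be the outward unit normal of $R$ along $\gamma$. At interior points $y$ of $\gamma$, both $p$ and $p'$ belong to $A_s(y)$; if the second cell lies in a neighboring triangle, this follows from Lemma 8(b). So the affine function $D_s(\cdot,p)-D_s(\cdot,p')$ vanishes on $\gamma$ and is nonpositive on $R$. By (2) its gradient is $p'-p$. Therefore
$$
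p'-p=|p'-p|\,\nu. \tag{4}
$$

The outward unit normals of a polygon, weighted by side lengths, sum to zero. For each cell, take the inner product of this relation with the cell's label, and add over all cells. A boundary side $b_p$ contributes $\langle p,q_p\rangle$. By (4), a wall contributes $|\gamma|\langle p-p',\nu\rangle=-|\gamma|\,|p-p'|$. The total is zero, so (3) gives the lemma. ∎

### B.5 Proof of Lemma 10 (Separation Bound)

Number the corners of $\Delta$ from $1$ to $n$. Let $\beta_i:\Delta\to[0,1]$ be affine on each triangle, equal to $1$ at corner $i$ and to $0$ at the other corners. For a segment $[y,y']$ inside one triangle, define its *size* as
$$
\sum_{i=1}^n\max\{\beta_i(y')-\beta_i(y),\,0\}.
$$
At most three of the differences are nonzero, and they sum to zero. So the size equals $\max_i|\beta_i(y')-\beta_i(y)|$ and does not depend on the orientation. Each triangle has altitude $\sigma$, so the size is at most $|y-y'|/\sigma$. A boundary side has size exactly $1$.

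**Step 1: a graph of such segments that connects all corners has total size at least $n-1$.** Choose a tree in the graph containing all corners, and orient it away from corner $1$. For each $i\ne1$, the function $\beta_i$ rises from $0$ to $1$ along the path to corner $i$. Its positive increments over the edges of the tree thus sum to at least $1$. Adding over $i$ proves the assertion.

**Step 2: parity.** Give each cell and each boundary side the color of its terminal. Let $W$ be the set of walls between cells of different colors. Choose one boundary side of each color.

For a given color, add the boundaries of all its cells modulo $2$. The resulting graph has all degrees even. It consists of the boundary sides of that color and some walls in $W$. In a finite graph with even degrees, every edge lies on a cycle. So the ends of the chosen side of that color are joined by a path that uses only walls in $W$ and unchosen boundary sides.

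The boundary of $\Delta$ connects all corners, and each chosen side can be replaced by such a path. Hence $W$ and the $n-k$ unchosen sides connect all corners. By Step 1,
$$
n-1\le(n-k)+\frac1\sigma\sum_{\gamma\in W}|\gamma|,
$$
that is, $\sum_{\gamma\in W}|\gamma|\ge\sigma(k-1)$. ∎
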